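\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{numbered}[theorem]{\unskip}
\newenvironment{verification}{\begin{proof}[Verification]}{\end{proof}}

\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Core}{\mathrm{Core}}
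\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Pp}{\mathrm{P}_p}
\newcommand{\bTh}{\boldsymbol{\Theta}}

\title{Coherence for the polynomial pseudomonad\\ of a univalent natural model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

By a theorem of Awodey and Newstead \cite{AN,Newstead}, a unit type and dependent sums make a natural model into a polynomial pseudomonad, and dependent products make it into a pseudoalgebra. We prove that, for type theory with a cumulative hierarchy of univalent universes, the prefix `pseudo' can be removed at no cost. The type theory may have further axioms, inductive types and higher inductive types.

\textbf{Strictification.} Every model is connected by a span of trivial fibrations to a model which is a strict polynomial monad, is a strict algebra over itself, and distributes strictly over itself. The span preserves the universes and all the type formers.

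\textbf{Coherence.} The morphism from a cofibrant model to its strict reflection is a weak equivalence. In particular, making the unit, associativity, currying and distributivity laws judgemental is conservative over homotopy type theory, and every new term of an old type is propositionally equal to an old term.

Both statements fail without univalence.

\section*{Introduction}

\subsection*{Earlier work}

The pseudomonad theorem is proved in \cite[\S3.2]{Newstead}, where it is also observed that the strict laws fail in the syntax. Awodey \cite{Awodey25} revisits the laws using identity types. Aberl\'e and Spivak \cite{AS} work inside homotopy type theory, and show that for a univalent universe the monad laws hold up to paths and that dependent products give a distributive law. They point out that the analogous strict distributive law for the list monad is ruled out by \cite{ZM}. These results leave open whether a given model can be replaced by an equivalent strict one, and whether imposing the laws changes what is provable.

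The difficulty lies in the universes. One can make sums associative by passing from types to telescopes, but the telescopes need not be the terms of a type, so the universes are lost. Hofmann's conservativity theorem \cite{Hofmann} assumes uniqueness of identity proofs, which contradicts univalence. Isaev \cite{Isaev} and Bocquet \cite{Bocquet} formulate conservativity without that assumption, and Bocquet reduces it to a conjecture together with a truncatedness condition. We prove it directly for the laws at hand.

\subsection*{Outline of the paper}

Section~\ref{secBackground} states the results. Section~\ref{secLabels} builds strict universes of simplicial presheaves on a poset, by labelling the elements of a type with a prefix code. Section~\ref{secSite} moves an arbitrary natural model onto a poset and turns its types into homotopy types. Section~\ref{secRelations} compares the two by means of a third model, whose types are relations. Section~\ref{secProofs} treats inductive types and completes the proofs.

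\subsection*{A remark on foundations}

We work in \textsc{zfc} with arbitrarily large inaccessible cardinals. A category is \emph{small} if its morphisms form a set.

\subsection*{Supporting references}

We rely on Shulman's universes \cite{Shulman19} and on the theory of modalities \cite{RSS,ABFJ}; what we need is stated in \ref{parShulman} and \ref{parModality}. Several other ideas are adapted from the literature. Rigidifying fibres in order to classify them is due to Voevodsky \cite{KL21}, and our labelling of products imitates the action of the linear isometries operad in an operad pair \cite{May}. The poset in Section~\ref{secSite} is in the spirit of the acyclic covers of Joyal and Moerdijk \cite{JM}. We reason about a model inside a presheaf category as in two-level type theory \cite{ACKS}. The model of relations is a variant of gluing \cite{Shulman15} and of univalent parametricity \cite{TTS}. Our inductive types resemble Swan's W-types with reductions \cite{Swan}.

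\section{Background}
\label{secBackground}

\subsection*{Natural models with universes}

We follow the notation of \cite{Newstead}. Thus a natural model $(\bC,p)$ is a representable natural transformation $p:\dot{\U}\to\U$ over a small category with a terminal object $\diamond$, with chosen context extensions $\Gamma\cdot A$. We write $[A]$ for the fibre over $A$ and $\Pp$ for the polynomial functor. A \emph{family} is a morphism, viewed as a dependent type.

\begin{definition}[Hierarchies]
A \textbf{hierarchy} in a presheaf topos is a family $\dot T\to T$ with subobjects $T_0\subseteq T_1\subseteq\cdots$ whose union is $T$, equipped with the following.
\begin{enumerate}[(i)]
\item On each $T_i$, a unit type, dependent sums and dependent products in the sense of \cite[\S2.1]{Newstead}, so with $\beta$- and $\eta$-rules, and intensional identity types with a based eliminator $\mathsf J$ for motives in $T_i$ and its computation rule. The structure on $T_{i+1}$ extends that on $T_i$.
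\item Elements $U_i:1\to T_{i+1}$ with isomorphisms $[U_i]\cong T_i$.
\end{enumerate}
Elements of $T_i$ have \textbf{level} $i$. A \textbf{natural model with universes} is a natural model for which $p$ is a hierarchy in $\widehat{\bC}$. It is \textbf{contextual} if every object is uniquely an iterated extension of $\diamond$. Morphisms preserve all the structure strictly. A morphism of contextual models is a \textbf{trivial fibration} \cite{KL18} if it is surjective on the types over each context and on the terms of each type.
\end{definition}

\begin{numbered}
\label{parCore}
A hierarchy $T$ and an object $X$ determine a contextual natural model with universes $\Core(T,X)$, as in \cite{Voevodsky}. Its contexts are the telescopes over $X$, its types are the maps into some $T_i$, and its terms are the sections. Pullback along $X'\to X$ induces a morphism of cores. So does any functor which preserves finite limits and dependent products and carries one hierarchy to another.

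Open terms correspond to closed terms of product types, and types of level $i$ correspond to terms of $U_i$. Hence a morphism of contextual models is a trivial fibration (resp.\ an isomorphism) as soon as it is surjective (resp.\ bijective) on the closed terms of each closed type.
\end{numbered}

A \emph{premise list} $\Theta$ is a finite telescope whose entries are term variables $x:A$ or variable families $\Delta\vdash X\ \mathsf{type}$. Requiring the families to take values in $U_i$ gives a context $\Theta_i$, and there are monomorphisms $\Theta_i\to\Theta_{i+1}$. A type or term over $\Theta$ is a compatible system of types or terms over the $\Theta_i$.

\begin{definition}[Univalent theories]
\label{defTheory}
A \textbf{theory} is a sequence of declarations of the following kinds, each of which may refer to earlier ones.
\begin{enumerate}[label=(D\arabic*)]
\item A term former $\Theta\vdash c:A$.
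\item A type former $\Theta\vdash W\ \mathsf{type}$, with finitely many point constructors
\[\Theta,\ a:A_k,\ (f_j:B_{kj}(a)\to W)_{j<n_k}\ \vdash\ c_k(a,f):W.\]
Here $A_k$ and $B_{kj}$ do not mention $W$. For all $i$ from a specified level onwards, $W$, $A_k$ and $B_{kj}$ have level $i$ over $\Theta_i$.
\item An eliminator for an earlier $W$. Given a premise list $\Xi$ extending $\Theta$, a type $\Xi,w:W\vdash C(w)$, and terms $m_k(a,f,g):C(c_k(a,f))$ depending on $g_j:\prod_b C(f_jb)$, it is a term former $\Xi,w:W\vdash e(w):C(w)$ with the judgemental equations $e(c_k(a,f))=m_k(a,f,e\circ f)$.
\end{enumerate}
The theory is \textbf{univalent} if its term formers include function extensionality and the univalence of every $U_i$. A \textbf{model} is a contextual natural model with universes together with an interpretation of the declarations.
\end{definition}

This covers arbitrary axioms, the empty type, binary sums, the natural numbers and W-types. It also covers pushouts and truncations with the rules of \cite{HoTT}, since path constructors and their propositional computation rules are term formers. Note that an interpretation of a theory can be pushed forward along any morphism of natural models with universes.

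\subsection*{Statement of the results}

\begin{definition}[Strict models]
\label{defStrict}
Consider the canonical isomorphisms
\begin{align*}
&(1)\ \textstyle\sum_{x:1}A\cong A, &&(4)\ \textstyle\prod_{x:1}A\cong A,\\
&(2)\ \textstyle\sum_{x:A}1\cong A, &&(5)\ \textstyle\prod_{x:A}\prod_{y:B}C\cong\prod_{(x,y):\sum_AB}C,\\
&(3)\ \textstyle\sum_{x:A}\sum_{y:B}C\cong\sum_{(x,y):\sum_AB}C, &&(6)\ \textstyle\prod_{x:A}1\cong1,\\
& &&(7)\ \textstyle\prod_{x:A}\sum_{y:B}C\cong\sum_{f:\prod_AB}\prod_{x:A}C(x,fx),
\end{align*}
where $B$ depends on $x$, and $C$ on $x$ and $y$. A hierarchy or model is \textbf{strict} if, at every level and in each of the seven cases, the two types are equal and the isomorphism is the identity.
\end{definition}

Laws (1)--(3) say that $(p,\eta,\mu)$ is a polynomial monad. Laws (4) and (5) say that $(p,\zeta)$ is a strict algebra for its lift. These are the five laws which hold up to isomorphism in \cite[\S3.2]{Newstead}. In a strict model, (4)--(7) also give the four axioms making
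\[(A,B,t)\longmapsto\bigl(\textstyle\prod_AB,\ \lambda f.A,\ \lambda(f,a).\,t(a,fa)\bigr)\]
a distributive law of the monad $\Pp$ over itself.

\begin{theorem}[Strictification]
\label{thmStrictification}
For every model $\bC$ of a univalent theory $\bT$ there are trivial fibrations of models of $\bT$
\[\bC\longleftarrow\bE\longrightarrow\bD\]
such that $\bD$ is strict.
\end{theorem}

Strictness is an equational condition on essentially algebraic structures, and passes to contextual cores. So every model has a universal morphism $j:\bC\to\bC^{\mathrm{str}}$ to a strict model. Call $\bC$ \textbf{cofibrant} if every trivial fibration onto it has a section.

\begin{theorem}[Coherence]
\label{thmCoherence}
Let $\bC$ be a cofibrant model of a univalent theory. For every type $\Gamma\vdash A$ of $\bC$ and every term $j\Gamma\vdash t:jA$ of $\bC^{\mathrm{str}}$, there is a term $\Gamma\vdash t_0:A$ of $\bC$ such that $\Id(jt_0,t)$ is inhabited.
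\end{theorem}

Taking $A=U_i$ gives the corresponding statement for types, so $j$ is a weak equivalence in the sense of \cite{KL18}. The initial model is cofibrant, and its reflection is the initial strict model. Hence \emph{the judgemental laws (1)--(7) are conservative over every univalent theory}.

\begin{numbered}
Univalence cannot be omitted from either theorem. In a strict model, reflexivity inhabits $\Id_{U_0}(\sum_{x:1}1,1)$. Either theorem would make this type inhabited in the initial model. But it is empty in the usual model in sets, which satisfies function extensionality, because $\{(\varnothing,\varnothing)\}\ne\{\varnothing\}$.
\end{numbered}

\section{Labelled families}
\label{secLabels}

In this section $\bP$ is a poset and $\M$ is the category of presheaves on $\bP\times\Delta$. We give $\M$ the injective model structure, whose cofibrations are the monomorphisms and whose weak equivalences are pointwise. A family is \textbf{$\kappa$-small} if all its fibres have fewer than $\kappa$ elements.

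\begin{numbered}
\label{parShulman}
We use the following results of \cite[\S\S5, 6, 8]{Shulman19}. The simplicial model category $\M$ presents the $\infty$-topos $\Psh(\bP)$ of presheaves of spaces. Its fibrations are closed under sums, products and the path types $x\sim y$ formed with $\Delta^1$, and these model type theory with function extensionality. For every sufficiently large inaccessible $\kappa$ there is a univalent $\kappa$-small fibration over a fibrant object $H_\kappa$ which satisfies \emph{realignment} (compare \cite{GSS}). This means that, for a $\kappa$-small fibration $X\to\Theta$ and a subobject $\Theta'\subseteq\Theta$, every cartesian square classifying $X|_{\Theta'}$ extends to one classifying $X$.

Every map of discrete objects is a fibration, since trivial cofibrations are invertible on $\pi_0$.
\end{numbered}

The next lemma is the reason for working over a poset.

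\begin{lemma}[Fibrations are local]
\label{lemLocal}
A family $X\to\Theta$ in $\M$ is a fibration if its pullback to every representable is a fibration.
\end{lemma}

\begin{proof}
Choose $\kappa$ such that $X\to\Theta$ is $\kappa$-small. By Zorn's lemma there is a maximal pair consisting of a subobject $\Theta'$ and a cartesian square classifying $X|_{\Theta'}$ by $H_\kappa$. Suppose $\Theta'\ne\Theta$, and take $x:\y(s)\times\Delta^n\to\Theta$ outside $\Theta'$ with $n$ minimal.

Let $(t\le s,\alpha)$ be an element of $\y(s)\times\Delta^n$ outside $x^{-1}\Theta'$. By minimality, $\alpha$ is surjective and $x|_t$ is nondegenerate. By the Eilenberg--Zilber lemma, $\alpha$ is determined by $(x|_t)\alpha$. There is only one arrow $t\to s$, so $x$ is injective outside $x^{-1}\Theta'$. Therefore $\Theta'\cup\operatorname{im}x$ is the pushout of $\Theta'$ and $\y(s)\times\Delta^n$ along $x^{-1}\Theta'$. Realignment for the fibration $x^*X$ extends the classifying square to this pushout, contradicting maximality.
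\end{proof}

\subsection*{Prefix codes}

\begin{numbered}
\label{parLabels}
Fix inaccessibles $\kappa_0<\kappa_1<\cdots$, larger than $\bP$ and large enough for \ref{parShulman}, and let $N=\bigcup_i\kappa_i$. Let $\Lambda_i$ be the set of functions from $N$ to finite binary words which take the empty word outside a subset of $\kappa_i$ of cardinality less than $\kappa_i$. Under pointwise concatenation, $\Lambda_i$ is a cancellative monoid of cardinality $\kappa_i$.

Write $u\perp v$ if, for some $n$, neither of $u(n)$ and $v(n)$ is a prefix of the other. Then
\[u\perp v\quad\text{implies}\quad u\ne v,\qquad uu'\perp vv',\qquad wu\perp wv.\]
For every $\mu<\kappa_i$ there are $\mu$ pairwise orthogonal elements of $\Lambda_i$: take distinct functions $\mu\to\{0,1\}$, viewed as families of one-letter words.

For an object $d$ of $\bP\times\Delta$, let $\Lambda_i^d$ be the product of copies of $\Lambda_i$ indexed by the arrows into $d$. It too has cardinality $\kappa_i$. So we may choose a bijection $N\cong\bigcup_i\Lambda_i^d$ which restricts to $\kappa_i\cong\Lambda_i^d$ for every $i$. Left multiplication then becomes an action $*$ of $\bigcup_i\Lambda^d_i$ on $N$, under which $\Lambda_i^d$ preserves $\kappa_i$. No compatibility between different $d$ is required.
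\end{numbered}

\begin{definition}[Labellings]
A \textbf{labelling of level $i$} of a $\kappa_i$-small family $X\to\Theta$ is a function $e:\coprod_dX(d)\to\Lambda_i$ with the following \emph{separation} property. Whenever $x\ne x'$ lie over the same element of $\Theta(d)$, there is $f:d'\to d$ with $e(xf)\perp e(x'f)$. We write $\bar e(x)=(e(xf))_f\in\Lambda_i^d$.
\end{definition}

Labellings can be pulled back and restricted to subfamilies. A labelling over $\Theta$ is the same as a compatible system of labellings over the representables mapping to $\Theta$.

\begin{lemma}
\label{lemLabels}
Let $X\to\Theta$ be $\kappa_i$-small.
\begin{enumerate}[(a)]
\item A labelling of level $i$ over a subobject of $\Theta$ extends to one over $\Theta$.
\item An automorphism of $X$ over $\Theta$ which preserves a labelling is the identity.
\item Given a labelling and $\theta\in\Theta(d)$, the map $X_\theta\times N\to N$ defined by $(x,n)\mapsto\bar e(x)*n$ is injective.
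\end{enumerate}
\end{lemma}

\begin{proof}
For (a), give pairwise orthogonal labels to each fibre outside the subobject. For (c), suppose $\bar e(x)u=\bar e(x')u'$. Then no $e(xf)$ is orthogonal to $e(x'f)$, so $x=x'$, and $u=u'$ by cancellation. In particular $\bar e$ is injective on fibres, which gives (b).
\end{proof}

\begin{construction}[Labelled sums and products]
\label{cnsLabelled}
Let $X\to\Theta$ and $Y\to X$ be labelled at level $i$. Label the unit family by the unit of $\Lambda_i$, and label $\sum_XY$ by
\[e(x,y)=e(x)\,e(y).\]
For an element $g$ of $\prod_XY$ over $\theta\in\Theta(d)$, put
\[e(g)\bigl(\bar e(x)*n\bigr)=e(g(x))(n)\qquad(x\in X_\theta,\ n\in N),\]
and let $e(g)$ be the empty word elsewhere. These are labellings of level $i$. They are stable under pullback and independent of $i$, and the isomorphisms (1)--(7) preserve them.
\end{construction}

\begin{verification}
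The label $e(g)$ is well defined by Lemma~\ref{lemLabels}(c), and lies in $\Lambda_i$ because $\kappa_i$ is regular and is preserved by $\bar e(x)$. Stability and independence of $i$ are clear from the formulas.

Suppose $(x,y)\ne(x',y')$. If $x\ne x'$, an arrow separating $x$ from $x'$ separates the pairs. If $x=x'$, an arrow separating $y$ from $y'$ does so.

Suppose $g\ne g'$. There are $f$ and $x\in X_{\theta f}$ with $(gf)(x)\ne(g'f)(x)$, and some $f'$ separates these two values. So $e((gff')(xf'))$ and $e((g'ff')(xf'))$ are incomparable at some $n$. Then $e(gff')$ and $e(g'ff')$ are incomparable at $\bar e(xf')*n$.

Laws (1)--(3) are the monoid laws of $\Lambda_i$. Law (4) holds because the unit acts trivially, and in (6) both labels are the unit. For (5), note that $\bar e(x,y)=\bar e(x)\bar e(y)$. So both labels have value $e(g(x)(y))(n)$ at $\bar e(x)*(\bar e(y)*n)$ and are empty elsewhere. For (7), let $g$ correspond to $(g_1,g_2)$. Both labels have value $e(g_1(x))(n)\,e(g_2(x))(n)$ at $\bar e(x)*n$ and are empty elsewhere.
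\end{verification}

\begin{construction}[Universes of labelled fibrations]
\label{cnsV}
Let $V_i(d)$ be the set of isomorphism classes of $\kappa_i$-small fibrations over $\y(d)$ labelled at level $i$. Then $V_0\subseteq V_1\subseteq\cdots$, and maps $\Theta\to V_i$ correspond to isomorphism classes of such labelled fibrations over $\Theta$. Each $V_i$ is fibrant, univalent and $\kappa_{i+1}$-small. Construction~\ref{cnsLabelled} gives the $V_i$ compatible units, sums and products which satisfy (1)--(7) strictly.
\end{construction}

\begin{verification}
By Lemma~\ref{lemLabels}(b), isomorphisms of labelled families are unique. So the representatives glue to a labelled family over $V_i$, and every labelled fibration is uniquely a pullback of it. This family is a fibration by Lemma~\ref{lemLocal}. Two labelled families related by a label-preserving isomorphism have the same classifying map, and the isomorphism becomes the identity. This gives strictness. Each $V_i(d)$ has at most $\kappa_i$ elements.

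Let $Z$ classify maps into $H_{\kappa_i}$ together with a labelling of the classified family. The projection $Z\to H_{\kappa_i}$ lifts against monomorphisms by Lemma~\ref{lemLabels}(a), and $Z\to V_i$ does so by realignment. Hence $V_i$ is a retract of the fibrant object $Z$. The two universal fibrations have the same pullback along these trivial fibrations, so univalence passes from $H_{\kappa_i}$ to $V_i$.
\end{verification}

\section{Natural models over a poset}
\label{secSite}

From now on we fix a univalent theory $\bT$ and a morphism $F:\bC\to\bS$ of models of $\bT$, with $\bS$ strict.

\begin{numbered}
\label{parCollage}
Let $\bB$ be the collage of $F$. It contains $\bC$ and $\bS$ as disjoint full subcategories. We have $\bB(\Delta,\Gamma)=\bS(\Delta,F\Gamma)$ for $\Delta\in\bS$ and $\Gamma\in\bC$, and there are no arrows from $\bC$ to $\bS$. The types and terms of the two models form a natural transformation $p:\dot\U\to\U$ over $\bB$, with restriction from $\bC$ to $\bS$ given by $F$.

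Since $F$ preserves all the structure, $(\bB,p)$ is a natural model with universes, with terminal object $\diamond_\bC$. It satisfies function extensionality and univalence. Its cores at $\y(\diamond_\bC)$ and $\y(\diamond_\bS)$ are $\bC$ and $\bS$, and the restriction morphism between them is $F$.
\end{numbered}

\begin{construction}[A poset cover]
\label{cnsCover}
Define a poset $\bP=\bigcup_n\bP_n$ and a functor $\pi:\bP\to\bB$ as follows. Let $\bP_0=\{\top\}$, with $\pi\top=\diamond_\bC$. To obtain $\bP_{n+1}$, adjoin a new element $s$ for every inhabited up-set $I\subseteq\bP_n$ and every cone over $\pi|_I$. The elements strictly above $s$ are those of $I$, and the cone defines $\pi$ on $s$ and on the arrows out of it. Then restriction $\pi^*:\Psh(\bB)\to\Psh(\bP)$ preserves limits, colimits and dependent products.
\end{construction}

\begin{verification}
Limits and colimits are pointwise. For dependent products, by passing to left adjoints it suffices to show that
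\[\pi_!(Z\times_{\pi^*Y}\pi^*X)\longrightarrow\pi_!Z\times_YX\]
is an equivalence for all $X\to Y$ and $Z\to\pi^*Y$. Both sides preserve colimits in $Z$, so we may take $Z=\y(s)$ and then, by base change, $Y=\y(\pi s)$. Both sides preserve colimits in $X$, so we may take $X\to Y$ to be represented by some $g:\Gamma\to\pi s$.

The fibre over an element $m:\Delta\to\Gamma$ of $\y(\Gamma)$ is now the nerve of the poset $K$ of triples
\[x=(t,\ k:\Delta\to\pi t,\ h:\pi t\to\Gamma)\quad\text{with}\quad t\le s,\quad hk=m,\quad gh=\pi(t\le s).\]
Here $x\le x'$ means that $t\le t'$ and that $\pi(t\le t')$ commutes with the $k$'s and the $h$'s. We show that $K$ is weakly contractible.

Let $K_0\subseteq K$ be finite, and choose $\bP_n$ containing $s$ and the first components of its elements. At stage $n+1$ there is an element $z$, with strict up-set ${\uparrow}s$, such that $\pi(z\le s)=g$. So $x_*=(z,m,\mathrm{id})$ lies in $K$. By descending induction on $x=(t,k,h)\in K_0$, choose an element $t_x$ at a stage later than all those used so far, with strict up-set
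\[{\uparrow}t\ \cup\ \{z\}\ \cup\ \{t_{x'}\mid x<x'\in K_0\}.\]
Its cone has vertex $\Delta$, and is given by $k$ at $t$, by $m$ at $z$, and by the identity at each $t_{x'}$. These maps do form a cone, because $gm=\pi(t\le s)k$ and $k'=\pi(t\le t')k$ for $x<x'$.

The map $x\mapsto\hat x=(t_x,\mathrm{id},m)$ is monotone and satisfies $x\ge\hat x\le x_*$. So $K$ is inhabited and the inclusion of every finite subposet is null-homotopic, as required.
\end{verification}

\begin{numbered}
\label{parTransfer}
We use this poset to define $\M$. The functor $\widehat{\bB}\to\M$ sending $X$ to the discrete object $\pi^*X$ preserves limits, unions and dependent products. So it carries $\U$ to a hierarchy of discrete objects of $\M$, for which we keep the same notation.

Choose $s\in\bP$ with $\pi s=\diamond_\bS$, and put $\ell=\y(s)\subseteq\y(\top)=1$. The hierarchy $\U$ is strict over $\ell$, since $\pi$ sends every element below $s$ into $\bS$. The morphisms $\bC\to\Core(\U,1)$ and $\bS\to\Core(\U,\ell)$ are bijective on closed terms by the Yoneda lemma, so they are isomorphisms by \ref{parCore}.
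\end{numbered}

\subsection*{Nullifying the contractible types}

We now have two kinds of type in $\M$. An \emph{inner} type is an element $A:\U$. It has a discrete object $[A]$ of terms, and identity types $\Id$. A \emph{fibrant} type is a fibration of $\M$, with path types $\sim$. If an inner type $K$ has an inner proof of contractibility, then $[K]$ is inhabited but is usually not contractible. We correct this with a modality.

\begin{numbered}
\label{parModality}
Call a type $Z$ \textbf{null} if $Z\to Z^{[K]}$ is an equivalence for every inner type $K$ with an inner proof of contractibility. This makes sense in both $\Psh(\bB)$ and $\Psh(\bP)$. In each case the null families form the right class of a pullback-stable factorisation system. Its left class, the \textbf{connected} maps, is the saturation of the families $[K]$ over representables. Both classes are local on the base. See \cite[\S5.5.5]{Lurie}, \cite[\S3]{ABFJ} and \cite[\S\S1--2, Appendix A]{RSS}. From the same sources we take the following facts.
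\begin{enumerate}[label=(N\arabic*)]
\item Null types are closed under sums, path types and products over arbitrary types. Propositions are null, because each $[K]$ is inhabited.
\item Connected types are closed under sums and are merely inhabited. The domain of a connected map is connected if and only if its codomain is. A connected null type is contractible.
\item Restriction along a connected map is an equivalence on sections of null families. If $\eta:X\to X'$ is connected and $X'$ and $B$ are null, then $h\mapsto h\eta$ is an equivalence from $X'\simeq B$ to the type of connected maps $X\to B$.
\end{enumerate}

We argue informally in the homotopy type theory of $\M$, over an arbitrary base. For a fibration $X\to\Theta$, each of the conditions `null', `connected', `contractible' and `merely inhabited' cuts out a subobject of $\Theta$ which is pointwise a union of components. Such a subobject is pulled back from $\pi_0\Theta$, so it is a fibrant proposition. In particular a fibration with connected fibres is an epimorphism of $\M$, and one with contractible fibres has a section.
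\end{numbered}

Factor $p$ in $\Psh(\bP)$ as a connected map followed by a null one, and represent the factorisation in $\M$. This gives null fibrant types $LA$ and connected maps $\eta_A:[A]\to LA$, for $A:\U$. Choose the cardinals of \ref{parLabels} so that $\U$, $\dot\U$ and $L$ are $\kappa_0$-small. Define
\[T_i=\{B:V_i\mid\text{there merely exist }A:\U_i\text{ and an equivalence }LA\simeq B\}.\]
Then $T_i$ is fibrant and univalent, and $T_i\subseteq T_{i+1}$. Choosing a labelling of $L$ gives maps $L:\U_i\to T_i$.

\begin{lemma}[Consequences of representability]
\label{lemTiny}
Let $A:\U$.
\begin{enumerate}[(a)]
\item For $A':[A]\to\U$, the map $\prod_a[A'(a)]\to\prod_aLA'(a)$ is connected.
\item For $B:[A]\to T_i$, there merely exist $A':[A]\to\U_i$ and a family of equivalences $LA'(a)\simeq B(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We must show that $\Pp(\eta)$ is connected and that $\Pp(\U_i)\to\Pp(T_i)$ is an effective epimorphism.

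First work in $\Psh(\bB)$, where $p$ is representable. There $\Pp(X)(\Gamma)=\coprod_{A\in\U(\Gamma)}X(\Gamma\cdot A)$, so $\Pp$ preserves colimits and effective epimorphisms; compare \cite[\S3.3]{Newstead}. The generating connected maps are the projections $\y(\Delta\cdot K)\to\y(\Delta)$ with $K$ contractible. Apply $\Pp$ to such a map and pull back along an element $(A,\tau:\Gamma\cdot A\to\Delta)$. The result is $\y(\Gamma\cdot\prod_AK[\tau])\to\y(\Gamma)$, which is again a generator by function extensionality. By locality and cocontinuity, $\Pp$ therefore preserves connected maps.

Now $\pi^*$ commutes with $\Pp$ by Construction~\ref{cnsCover}. It preserves null maps, since nullity is expressed by finite limits and dependent products. It preserves connected maps, since it is cocontinuous and sends generators to connected maps. So $\eta$ is equivalent to $\pi^*\eta'$, where $\eta':\dot\U\to L'$ is the corresponding map in $\Psh(\bB)$. This proves (a).

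Let $W_i$ be the image of the map from $\U_i$ to an object classifier of $\Psh(\bB)$ which classifies $L'$. A family is univalent exactly when its classifying map is monic \cite{GK}, and univalence is expressed by finite limits and dependent products. So the family over $W_i$ is univalent, and so is the one over $\pi^*W_i$. Thus $\pi^*W_i$ and $T_i$ are both the image of the classifying map of $L|_{\U_i}$ in an object classifier of $\Psh(\bP)$. Hence $\U_i\to T_i$ is equivalent to the image under $\pi^*$ of an effective epimorphism, which proves (b).
\end{proof}

\begin{lemma}
\label{lemNull}
Each $T_i$ is null.
\end{lemma}

\begin{proof}
Let $K$ be a contractible inner type with centre $k_0$. The path types of $T_i$ are types of equivalences between null types, so they are null. Hence $T_i\to T_i^{[K]}$ is an embedding, and it remains to prove it surjective. By Lemma~\ref{lemTiny}(b) and univalence, it suffices to construct equivalences $LA(k_0)\simeq LA(k)$ for $A:[K]\to\U_i$ and $k:[K]$.

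Inner transport gives maps $t:[A(k_0)]\to[A(k)]$ and $u:[A(k)]\to[A(k_0)]$ which are inverse up to inner paths. A map from $[A']$ to a null type sends inner paths to paths, since $[\sum_{a'}\Id(a,a')]$ is connected. Thus $\eta ut\sim\eta$ and $\eta tu\sim\eta$. By (N3), $t$ and $u$ extend to inverse equivalences.
\end{proof}

\section{The model of good relations}
\label{secRelations}

\begin{definition}[Good relations]
Let $A$ be an inner type and $B$ a null fibrant type. A fibrant family $R(a,b)$ over $[A]\times B$ is a \textbf{good relation} if $\sum_bR(a,b)$ is contractible for every $a$, and $\sum_aR(a,b)$ is connected for every $b$.
\end{definition}

The first condition says that $R(a,b)\simeq(wa\sim b)$ for a map $w:[A]\to B$, and the second then says that $w$ is connected. By (N3), a null type $B:V_i$ lies in $T_i$ if and only if it merely has a good relation to an inner type of level $i$.

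\begin{lemma}[Sums and products]
\label{lemSigmaPi}
Let $R$ be good between $A$ and $B$. For $r:R(a,b)$, let $R'_r$ be good between $A'(a)$ and $B'(b)$. Then
\[R_\Sigma((a,a'),(b,b'))=\sum_{r:R(a,b)}R'_r(a',b'),\qquad R_\Pi(f,g)=\prod_{a,b}\prod_{r:R(a,b)}R'_r(fa,gb)\]
are good relations between the sums and between the products. The trivial relation between the unit types is good.
\end{lemma}

\begin{proof}
The fibrant types are null by (N1), and the unit case is clear. The case of sums follows because contractible types and connected types are closed under sums.

For fixed $f$ we have
\[\sum_gR_\Pi(f,g)\ \cong\ \prod_b\sum_{b'}\prod_{(a,r):X_b}R'_r(fa,b'),\qquad X_b=\sum_aR(a,b).\]
Since $R'_r(fa,b')\simeq(w'_r(fa)\sim b')$, the factor at $b$ is a fibre of $B'(b)\to B'(b)^{X_b}$. It is contractible because $X_b$ is connected.

For fixed $g$, let $(b_a,r_a)$ be the centre of $\sum_bR(a,b)$. Then
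\[\sum_fR_\Pi(f,g)\ \simeq\ \prod_a\sum_{a'}R'_{r_a}(a',gb_a).\]
This is a fibre of $\prod_aw'_{r_a}$. By (N3), each $w'_{r_a}$ is canonically equivalent to $\eta_{A'(a)}$, so the fibre is connected by Lemma~\ref{lemTiny}(a).
\end{proof}

\begin{lemma}[Identity types]
\label{lemId}
Let $R$ be good between $A$ and $B$, and let $r:R(a,b)$. Put
\[Y=\sum_{a',b'}\sum_{r':R(a',b')}[\Id(a,a')],\qquad y_0=(a,b,r,\refl).\]
Then $Y$ is connected. The type of functions $\vartheta:\prod_{(a',b',r',\alpha):Y}(b\sim b')$ equipped with a path $\vartheta(y_0)\sim\refl$ is contractible. For any such $\vartheta$ and any $r':R(a',b')$, the relation
\[R_\Id(\alpha,\beta)=\bigl(\vartheta(a',b',r',\alpha)\sim\beta\bigr)\]
between $\Id(a,a')$ and $b\sim b'$ is good.
\end{lemma}

\begin{proof}
We have $Y\simeq[\sum_{a'}\Id(a,a')]$, which is connected. So evaluation $B^Y\to B$ at $y_0$ is an equivalence. The type of $\vartheta$'s is a fibre of its action on paths, hence is contractible.

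It remains to show that $\vartheta(a',b',r',-)$ is connected. We may assume $A$ has level $i$. The projection $\sum_{a',b'}R(a',b')\to B$ is connected and $T_i$ is null. So the map $(a',b',r')\mapsto L\,\Id(a,a')$ extends to a map $E:B\to T_i$. This provides connected maps $[\Id(a,a')]\to E(b')$ for all $(a',b',r')$.

The resulting map $Y\to\sum_{b'}E(b')$ is a composite of two connected maps. Its codomain is therefore connected and null, hence contractible. So there are equivalences $E(b')\simeq(b\sim b')$ taking the image of $y_0$ to $\refl$. Composing, we obtain a choice of $\vartheta$ whose components are connected, and every other choice is homotopic to it.
\end{proof}

\begin{lemma}[Universes]
\label{lemUniverse}
The subobject $T_i\subseteq V_i$ is closed under unit, sums, products and path types. For $A:\U_i$ and $B:T_i$, let $\Rel'_i(A,B)$ be the type of good relations $[A]\times B\to V_i$. Then $\Rel'_i$ is a good relation between $U_i$ and $T_i$.
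\end{lemma}

\begin{proof}
Given $B:T_i$, merely choose a good relation $R$ with some $A:\U_i$, and let $w$ be its map. Given also $B':B\to T_i$, apply Lemma~\ref{lemTiny}(b) to $B'\circ w$ and transport along $R(a,b)\simeq(wa\sim b)$. This gives $A'$ and $R'$ as in Lemma~\ref{lemSigmaPi}, and closure under sums and products follows. Every element of $B$ is merely related to an element of $[A]$, so Lemma~\ref{lemId} gives closure under path types.

By univalence of $V_i$, the type $\Rel'_i(A,B)$ is equivalent to the type of connected maps $[A]\to B$. By (N3) it is therefore equivalent to $LA\simeq B$. So $\sum_B\Rel'_i(A,B)$ is contractible by univalence of $T_i$.

Now fix $B$, and merely choose a good relation between some $A_0:\U_i$ and $B$. For $A:\U_i$, the graph of $\eta_A$ is a good relation between $A$ and $LA$. The type of equivalences is built from sums, products and identity types. So Lemmas~\ref{lemSigmaPi} and~\ref{lemId} give connected maps $[A_0\simeq A]\to(B\simeq LA)$, uniformly in $A$. Summing them, we obtain a connected map
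\[\Bigl[\sum_{A:U_i}(A_0\simeq A)\Bigr]\longrightarrow\sum_{A:\U_i}(B\simeq LA).\]
Its domain is connected by \emph{inner} univalence. Hence $\sum_A\Rel'_i(A,B)$ is connected. Finally, $T_i$ is null by Lemma~\ref{lemNull}.
\end{proof}

\subsection*{Assembling the hierarchy}

\begin{numbered}
Let $\G$ be the presheaf topos of spans in $\M$. We speak of the \emph{left foot}, \emph{apex} and \emph{right foot} of a span. A family in $\G$ consists of a family over each foot of the base, together with a relation between their pullbacks to the apex. The projections to the feet preserve limits and dependent products. The relations of a sum and of a product are given by the formulas of Lemma~\ref{lemSigmaPi}.

We give $\G$ the injective model structure, which is the Reedy structure. A family is a fibration when its two feet and its relation are fibrations in $\M$. Objects of $\M$ are regarded as constant spans.
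\end{numbered}

\begin{construction}[The hierarchy of good relations]
\label{cnsRelations}
Let $\Rel_i(d)$ consist of elements $A\in\U_i(d)$ and $B\in T_i(d)$ together with an isomorphism class of pairs $(R,e)$. Here $R$ is a $\kappa_i$-small good relation between $A$ and $B$ over $\y(d)$, and $e$ is a labelling of level $i$ of the total family $\sum_{a,b}R(a,b)\to\y(d)$. The spans
\[\mathbf T_i=(\U_i\longleftarrow\Rel_i\longrightarrow T_i)\]
form a hierarchy $\mathbf T$ in $\G$. Its left foot is the hierarchy $\U$, its right foot is a strict hierarchy $T$, and it is strict over $\ell$.
\end{construction}

\begin{verification}
As in Construction~\ref{cnsV}, the pairs $(R,e)$ glue to a generic labelled good relation, which is a fibration by Lemma~\ref{lemLocal}. This defines the family over $\mathbf T$. A family in $\G$ with given codes for its feet, and with a $\kappa_i$-small good relation, acquires a code in $\mathbf T_i$ from each labelling of level $i$ of its apex.

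\emph{Unit, sums and products.} On the left we use the structure of $\U$. On the right we use that of $V_i$, which restricts to $T_i$ by Lemma~\ref{lemUniverse}. The relations are good by Lemma~\ref{lemSigmaPi}. The apex of a unit or sum is the unit or sum of the apexes, and we label it by Construction~\ref{cnsLabelled}. The apex of a product maps to the product of the apexes by
\[(f,g,\rho)\longmapsto\lambda(a,b,r).\,(fa,\ gb,\ \rho(a,b,r)).\]
This map is monic, because a good relation projects epimorphically onto both its feet. We restrict the product labelling along it. These choices do not depend on the level.

\emph{Strictness.} The labelling of a sum is compatible with restriction to subfamilies in both arguments, and that of a product is compatible with restriction in the codomain. In none of (1)--(7) is a product formed in the domain of another product. So the apex of each isomorphism (1)--(7) in $\G$ is a restriction of the corresponding isomorphism in $\M$, and it preserves labels. Over $\ell$ both feet satisfy the laws strictly. There the two sides have the same feet and isomorphic labelled relations, hence the same code, and the isomorphism is the identity by Lemma~\ref{lemLabels}(b).

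\emph{Universes.} Let $Z$ classify good relations carrying two labellings, one over $[A]\times B$ and one on the total family. By Lemma~\ref{lemLabels}(a), the projections $\Rel'_i\leftarrow Z\to\Rel_i$ are trivial fibrations over $\U_i\times T_i$. So $\Rel_i\to\U_i\times T_i$ is a retract of a fibration, and it is a good relation by Lemma~\ref{lemUniverse}. Both $T_i$ and $\Rel_i$ are $\kappa_{i+1}$-small. Labelling them gives an element of $\mathbf T_{i+1}$ over $U_i$ whose fibre is $\mathbf T_i$.

\emph{Identity types.} We make each choice over the union, for all $i$, of the relevant generic contexts. Labellings are chosen one level at a time using Lemma~\ref{lemLabels}(a). This ensures that the structure at level $i+1$ extends that at level $i$.

On the right foot we use path types. Their eliminator is a lift against the inclusion of the constant paths, which is a trivial cofibration. On the apex we choose $\vartheta$ as in Lemma~\ref{lemId} and use $R_\Id$. The path $\vartheta(y_0)\sim\refl$ relates the two reflexivity terms.

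It remains to relate the eliminators $\mathsf J_0$ and $\mathsf J_1$ of the two feet. Let $\Theta$ be the apex of the generic context consisting of a type, a point, a motive and a base case. Over $\Theta$, the fibrant type
\[Z=\sum_{(a',b',r',\alpha):Y}\ \sum_{\beta:b\sim b'}R_\Id(\alpha,\beta)\]
is equivalent to $Y$, hence connected, and reflexivity gives a point $z_0$ of it. For $z:Z$, let $E(z)$ be the relation of the motive at $z$, applied to $\mathsf J_0(a',\alpha)$ and $\mathsf J_1(b',\beta)$. By the computation rules on the feet, the base case gives $\delta:E(z_0)$. We need a section of $E$ whose value at $z_0$ is exactly $\delta$.

At level $i$, each $E(z)$ is equivalent to a path type of a type in $T_i$, so $E$ is classified by a map $Z\to T_i$. By Lemma~\ref{lemNull} this map is homotopic to a constant. Hence evaluation $\prod_zE(z)\to E(z_0)$ is an equivalence. Being an equivalence is a pointwise condition, so this holds over the whole of $\Theta$. We obtain a section together with a path from its value at $z_0$ to $\delta$. Lifting against the trivial cofibration
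\[(Z\times\{0\})\cup(z_0(\Theta)\times\Delta^1)\longrightarrow Z\times\Delta^1\]
and restricting to $Z\times\{1\}$ gives the required section.
\end{verification}

\section{Strictification and coherence}
\label{secProofs}

Put $\bE=\Core(\mathbf T,1)$ and $\bD=\Core(T,1)$, and let $\bE_\ell$ and $\bD_\ell$ be the cores at $\ell$. By \ref{parCore} and \ref{parTransfer}, projection to the feet and restriction to $\ell$ give a commutative diagram of contextual natural models with universes:
\begin{equation}
\label{eqLadder}\tag{$\ast$}
\begin{tikzcd}
\bC\arrow[d,"F"'] & \bE\arrow[l,"\mathsf l"']\arrow[r,"\mathsf r"]\arrow[d,"\mathsf{res}"] & \bD\arrow[d,"\mathsf{res}"]\\
\bS & \bE_\ell\arrow[l,"\mathsf l"]\arrow[r,"\mathsf r"'] & \bD_\ell
\end{tikzcd}
\end{equation}
The models $\bD$, $\bD_\ell$ and $\bE_\ell$ are strict.

\begin{lemma}[Lifting terms]
\label{lemLifting}
The horizontal morphisms in \eqref{eqLadder} are trivial fibrations. Moreover, let $\mathbf A$ be a type over a context or premise list of $\bE$, and let $a$ be a term of $\mathsf l\mathbf A$. Then the sections of $\mathbf A$ with left foot $a$ form a contractible Kan complex. A lift of $a$ given over a smaller context, included by a monomorphism of $\G$, extends.
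\end{lemma}

\begin{proof}
Consider a closed type $(A,B,R)$ over $X$, where $X$ is $1$ or $\ell$. The lifts of $a$ are the sections over $X$ of $\sum_bR(a,b)$, and these form a contractible Kan complex. The map $\sum_{a,b}R(a,b)\to B$ is an epimorphism and $X$ is representable, so every section of $B$ lifts too. The first claim now follows from \ref{parCore}.

Taking products reduces the second claim for a context to the closed case. Restriction of sections along a monomorphism of contexts is a Kan fibration, and fixing the discrete left foot selects a union of components. So restriction of lifts is a trivial Kan fibration, which is the last claim. For a premise list, the space of lifts is the limit of a tower of such maps.
\end{proof}

\begin{lemma}[Lifting declarations]
\label{lemDeclarations}
The interpretation of $\bT$ in $\bC$ lifts along $\mathsf l$ to an interpretation in $\bE$.
\end{lemma}

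\begin{proof}
We lift the declarations in order. A premise list gives an object $\bTh=\bigcup_i\bTh_i$ of $\G$. Term formers lift by Lemma~\ref{lemLifting}.

\emph{Type formers.} Regard $W$ as a term of $U_i$ over $\Theta_i$, and lift it one level at a time, each lift extending the last. This gives a type $\mathbf W_0$ over $\bTh$. Lift the constructors as term formers. They make $\mathbf W_0$ an algebra for the endofunctor
\[\Phi(X)=\coprod_k\sum_{a:\mathbf A_k}\prod_{j<n_k}X^{\mathbf B_{kj}(a)}\]
of $\G/\bTh$. We replace $\mathbf W_0$ by an equivalent algebra whose eliminators can be made to compute.

Let $\mathcal S\subseteq\G/\mathbf W_0$ consist of the maps which are invertible on the left foot. It is reflective, and the reflector $r$ replaces the left foot by that of $\mathbf W_0$. Let $X\to X^+$ be the partial map classifier in $\G/\mathbf W_0$, and consider the pointed endofunctor
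\[X\longmapsto r(X^+\sqcup\Phi X)\]
of $\mathcal S$. An algebra for it is an object $X$ of $\mathcal S$ with a retraction $X^+\to X$ and a $\Phi$-algebra structure over that of $\mathbf W_0$. The endofunctor is accessible, so Kelly's transfinite construction \cite{Kelly} gives an initial algebra $\mathbf W$.

That construction uses only the endofunctor and colimits, so $\mathbf W$ remains initial after any base change in $\bTh$. Over a representable mapping to $\bTh_i$, the endofunctor preserves $\kappa_i$-small objects and is $\mu$-accessible for some regular $\mu<\kappa_i$. The construction converges there after $\mu$ steps. Hence $\mathbf W$ is $\kappa_i$-small over $\bTh_i$.

The retraction $\mathbf W^+\to\mathbf W$ shows that $\mathbf W\to\mathbf W_0$ lifts against monomorphisms, so it is a trivial fibration. Therefore, over $\bTh_i$, the right foot of $\mathbf W$ is a fibration with fibres in $T_i$, and the relation of $\mathbf W$ is good. Choosing labellings level by level makes $\mathbf W$ a type of $\bE$ over $W$. We use it, with its constructors $\mathbf c_k$, to interpret the declaration.

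\emph{Eliminators.} Pull everything back to the premise list of the eliminator. Let $\mathbf C$ and $\mathbf m_k$ be the motive and the methods. By Lemma~\ref{lemLifting}, the eliminator $e$ of $\bC$ lifts to a section $\mathbf h$ of $\mathbf C$. The terms $\mathbf h(\mathbf c_k(a,f))$ and $\mathbf m_k(a,f,\mathbf h\circ f)$ have the same left foot. By the same lemma, they are joined by a path $\beta_k(a,f)$ in $\G$. Put
\[\mathbf Q=\sum_{w:\mathbf W}\ \sum_{x:\mathbf C(w)}(\mathbf hw\sim x).\]
The projection $\mathbf Q\to\mathbf W$ is a trivial fibration. It is invertible on the left foot, where all paths are constant.

We give $\mathbf Q$ a $\Phi$-algebra structure. Given $a$ and a tuple $(f,g,\gamma)$ of functions into $\mathbf Q$, take $w=\mathbf c_k(a,f)$ and $x=\mathbf m_k(a,f,g)$. As the path, take the composite of $\beta_k(a,f)$ with the image of $\gamma$ under $\mathbf m_k(a,f,-)$. Next, lift the monomorphism $\mathbf Q\to\mathbf Q^+$ against $\mathbf Q\to\mathbf W$. This gives a retraction $\mathbf Q^+\to\mathbf Q$ over that of $\mathbf W$.

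Thus $\mathbf Q\to\mathbf W$ is a morphism of algebras for the pointed endofunctor. By initiality it has a section which is a morphism of algebras. The $\mathbf C$-component of this section has left foot $e$ and satisfies the equations of (D3) strictly.
\end{proof}

Push this interpretation forward to $\bD$, $\bE_\ell$ and $\bD_\ell$. Since $F$ is a morphism of models of $\bT$, the whole of \eqref{eqLadder} is now a diagram of models of $\bT$.

\begin{proof}[Proof of Theorem~\ref{thmStrictification}]
Take $F$ to be $j:\bC\to\bC^{\mathrm{str}}$. The top row of \eqref{eqLadder} is the required span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCoherence}]
Again take $F=j$, so that $\bS=\bC^{\mathrm{str}}$. By cofibrancy, $\mathsf l:\bE\to\bC$ has a section $s$. Since $\bD$ and $\bE_\ell$ are strict, there are morphisms
\[\sigma:\bS\to\bD,\quad\tau:\bS\to\bE_\ell\qquad\text{with}\qquad\sigma j=\mathsf r\,s,\quad\tau j=\mathsf{res}\,s.\]
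Then $\mathsf l\tau=\mathrm{id}$ and $\mathsf r\tau=\mathsf{res}\,\sigma$, because both equations hold after composing with $j$ and their codomains are strict.

Let $t$ be a term of $jA$. Then $\sigma t$ is a term of $\mathsf r(sA)$, so it is $\mathsf rt_1$ for some term $t_1$ of $sA$. Put $t_0=\mathsf lt_1$, which is a term of $A$.

In $\bE_\ell$, the terms $\mathsf{res}\,t_1$ and $\tau t$ both have type $\tau jA$, and they have the same image in $\bD_\ell$. Lifting reflexivity along the trivial fibration $\bE_\ell\to\bD_\ell$ gives a term of $\Id(\mathsf{res}\,t_1,\tau t)$. Its image under $\mathsf l$ is a term of $\Id(jt_0,t)$.
\end{proof}

\section{Future work}

\subsection*{An effective translation}

For a recursively presented theory, conservativity is an arithmetical statement. Our proof nevertheless uses choice and inaccessible cardinals, and it gives no bound on the size of $t_0$. A syntactic procedure for eliminating the strict laws would be valuable.

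\subsection*{Further type formers}

Definition~\ref{defTheory} does not provide judgemental computation rules for path constructors, or for inductive-inductive types. Extending the theorems to such a rule amounts to extending Lemma~\ref{lemDeclarations}, since the rest of the argument uses only function extensionality and univalence.

\begin{thebibliography}{99}
\small
\bibitem{AS} C.~B.~Aberl\'e and D.~I.~Spivak. Polynomial universes in homotopy type theory. MFPS 2025. arXiv:2409.19176.
\bibitem{ABFJ} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal. A generalized Blakers--Massey theorem. \emph{J. Topol.} 13, 2020.
\bibitem{ACKS} D.~Annenkov, P.~Capriotti, N.~Kraus and C.~Sattler. Two-level type theory and applications. arXiv:1705.03307.
\bibitem{Awodey25} S.~Awodey. Algebraic type theory, part 1: Martin-L\"of algebras. arXiv:2505.10761.
\bibitem{AN} S.~Awodey and C.~Newstead. Polynomial pseudomonads and dependent type theory. arXiv:1802.00997.
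\bibitem{Bocquet} R.~Bocquet. Towards coherence theorems for equational extensions of type theories. arXiv:2304.10343.
\bibitem{GK} D.~Gepner and J.~Kock. Univalence in locally cartesian closed $\infty$-categories. \emph{Forum Math.} 29, 2017.
\bibitem{GSS} D.~Gratzer, M.~Shulman and J.~Sterling. Strict universes for Grothendieck topoi. arXiv:2202.12012.
\bibitem{Hofmann} M.~Hofmann. Conservativity of equality reflection over intensional type theory. In \emph{Types for Proofs and Programs (TYPES '95)}, 1996.
\bibitem{Isaev} V.~Isaev. Morita equivalences between algebraic dependent type theories. arXiv:1804.05045.
\bibitem{JM} A.~Joyal and I.~Moerdijk. Toposes are cohomologically equivalent to spaces. \emph{Amer. J. Math.} 112, 1990.
\bibitem{KL18} K.~Kapulkin and P.~LeF.~Lumsdaine. The homotopy theory of type theories. \emph{Adv. Math.} 337, 2018.
\bibitem{KL21} K.~Kapulkin and P.~LeF.~Lumsdaine. The simplicial model of univalent foundations (after Voevodsky). \emph{J. Eur. Math. Soc.} 23, 2021.
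\bibitem{Kelly} G.~M.~Kelly. A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on. \emph{Bull. Austral. Math. Soc.} 22, 1980.
\bibitem{Lurie} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.
\bibitem{May} J.~P.~May. What precisely are $E_\infty$ ring spaces and $E_\infty$ ring spectra? \emph{Geom. Topol. Monogr.} 16, 2009.
\bibitem{Newstead} C.~Newstead. \emph{Algebraic models of dependent type theory}. PhD thesis, Carnegie Mellon University, 2018. arXiv:2103.06155.
\bibitem{RSS} E.~Rijke, M.~Shulman and B.~Spitters. Modalities in homotopy type theory. \emph{Log. Methods Comput. Sci.} 16, 2020.
\bibitem{Shulman15} M.~Shulman. Univalence for inverse diagrams and homotopy canonicity. \emph{Math. Structures Comput. Sci.} 25, 2015.
\bibitem{Shulman19} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004.
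\bibitem{Swan} A.~Swan. W-types with reductions and the small object argument. arXiv:1802.07588.
\bibitem{TTS} N.~Tabareau, \'E.~Tanter and M.~Sozeau. Equivalences for free: univalent parametricity for effective transport. \emph{Proc. ACM Program. Lang.} 2 (ICFP), 2018.
\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. 2013.
\bibitem{Voevodsky} V.~Voevodsky. A C-system defined by a universe category. \emph{Theory Appl. Categ.} 30, 2015.
\bibitem{ZM} M.~Zwart and D.~Marsden. No-go theorems for distributive laws. \emph{Log. Methods Comput. Sci.} 18, 2022.
\end{thebibliography}

\end{document}
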